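\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Fractional coloring of cubic planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every triangle-free cyclically $5$-edge-connected cubic planar graph has fractional chromatic number at most $8/3$, the bound conjectured by Heckman and Thomas for all subcubic triangle-free planar graphs.
\end{abstract}

\section{Introduction}

By Grötzsch's theorem~\cite{Gro}, the fractional chromatic number $\chi_f$ of a triangle-free planar graph is at most $3$. Dvořák, Sereni and Volec~\cite{DSVplanar} showed that the value $3$ is never attained, although graphs of Jones~\cite{Jones} come arbitrarily close to it. Dvořák and Hu~\cite{DH} obtained a bound strictly below $3$ for planar graphs of girth five and any fixed maximum degree.

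Jones's graphs have maximum degree four. For subcubic graphs, that is, graphs of maximum degree at most three, there is a precise candidate for the answer. Heckman and Thomas~\cite{HT} proved that a subcubic triangle-free planar graph on $n$ vertices has an independent set of size at least $3n/8$, and they proposed the fractional version of this statement.

\begin{conjecture}[Heckman and Thomas~\cite{HT}]\label{conj-ht}
Every subcubic triangle-free planar graph has fractional chromatic number at most $8/3$.
\end{conjecture}

The bound is attained by $K_4$ with two disjoint edges each subdivided twice. Progress on the conjecture has come from results that do not use planarity. After work of Hatami and Zhu~\cite{HZ}, Lu and Peng~\cite{LP}, Liu~\cite{Liu}, and Ferguson, Kaiser and Král'~\cite{FKK}, the bound $14/5$ for all subcubic triangle-free graphs was reached by Dvořák, Sereni and Volec~\cite{DSVcubic}. Dvořák, Lidický and Postle~\cite{DLP} lowered it to $11/4$ for connected graphs, with two non-planar exceptions. To our knowledge, $11/4$ is the best published bound in the planar case, even under connectivity assumptions.

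We establish the conjectured bound for cubic graphs with no small edge-cuts. A connected graph is \emph{cyclically $5$-edge-connected} if no set of at most four edges separates two cycles from each other.

\begin{theorem}\label{thm-main}
Every triangle-free cyclically $5$-edge-connected cubic planar graph has fractional chromatic number at most $8/3$.
\end{theorem}

These graphs are the duals of the $5$-connected plane triangulations, and they include all fullerenes~\cite{Dos}. The first step of our argument also proves Conjecture~\ref{conj-ht} for two classes defined without any connectivity requirement.

\begin{theorem}\label{thm-easy}
A subcubic triangle-free planar graph $G$ satisfies $\chi_f(G)\le 8/3$ in each of the following cases.
\begin{itemize}
\item[(a)] No two $5$-cycles of $G$ share an edge.
\item[(b)] The graph $G$ has a plane drawing in which every edge is a horizontal or a vertical segment.
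\end{itemize}
\end{theorem}

Our starting point is a random induced bipartite subgraph containing each vertex with probability $3/4$. One of its two sides then contains each vertex with probability $3/8$. We obtain such subgraphs from $T$-joins in the dual. Hadlock~\cite{Had} used this duality for maximum cuts, and Faria, Klein and Stehlík~\cite{FKS} used it to find large independent sets in fullerenes. The edge weights that we need are a fractional version of the angles of an orthogonal drawing, as in Tamassia's flow model~\cite{Tam}. The condition for their existence resembles the criterion of Rahman, Nishizeki and Naznin~\cite{RNN} for drawings without bends.

Bipartite subgraphs alone cannot give Theorem~\ref{thm-main}. If all faces of a cubic plane graph on $n$ vertices have odd length, then at least $n/4+1$ vertices must be deleted to make it bipartite. We recover the missing vertex by removing a small configuration, coloring the rest, and averaging over several ways of extending the coloring. The use of averaging follows Hilton, Rado and Scott~\cite{HRS} and the papers~\cite{DSVcubic,DSVplanar}. The configuration is found by discharging inside a minimal separating cycle of the dual, as is customary in work on the four color problem.

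We do not prove Conjecture~\ref{conj-ht} in full, and we do not claim that $8/3$ is optimal for the class in Theorem~\ref{thm-main}. Our proof does not handle cycle-separating edge-cuts of size at most four, or vertices of degree two in arbitrary positions. The following special case seems to be the natural next step.

\begin{conjecture}
Every triangle-free cyclically $4$-edge-connected cubic planar graph has fractional chromatic number at most $8/3$.
\end{conjecture}

\section{Notation and auxiliary results}

A graph has fractional chromatic number at most $8/3$ if and only if it has a random independent set containing each vertex with probability at least $3/8$; see~\cite{SU}. For a real function $c$ and a set $X$, we write $c(X)=\sum_{x\in X}c(x)$.

We use the description of the $T$-join polyhedron by Edmonds and Johnson~\cite{EJ} in the following form. It is obtained by applying their theorem to the dual graph, with $T$ the set of faces of odd length.

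\begin{lemma}[Edmonds and Johnson~\cite{EJ}]\label{lem-ej}
Let $F$ be a planar graph and let $y\colon E(F)\to[0,\infty)$ satisfy $y(E(D))\ge1$ for every odd cycle $D$. Then there is a random set $J\subseteq E(F)$ such that $F-J$ is bipartite and $\Pr[e\in J]\le y(e)$ for every edge $e$.
\end{lemma}

A \emph{load} $z$ on a graph assigns a number $z(v,e)\ge0$ to each vertex $v$ and each edge $e$ incident with $v$. We set $z(v)=\sum_{e}z(v,e)$, and $z(e)=z(u,e)+z(v,e)$ for an edge $e=uv$. For a cycle $D$, we set $z(D)=\sum_{e\in E(D)}z(e)$.

\begin{lemma}\label{lem-round}
Let $z$ be a load on a planar graph $F$ such that $z(D)\ge4$ for every odd cycle $D$. There is a random map $\sigma\colon V(F)\to\{1,2\}$, together with a random assignment of each monochromatic edge to one of its ends, such that $e$ is assigned to $v$ with probability at most $z(v,e)/4$. Consequently, $F$ has a random independent set containing each vertex $v$ with probability at least $1/2-z(v)/8$.
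\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem-ej} with $y(e)=z(e)/4$, and let $\sigma$ be a proper $2$-coloring of $F-J$. Every monochromatic edge $e$ belongs to $J$. Assign it to its end $v$ with probability $z(v,e)/z(e)$.

Now choose $i\in\{1,2\}$ uniformly and independently, and take the vertices of color $i$ to which no edge is assigned. They form an independent set, which contains $v$ with probability at least $\frac12(1-z(v)/4)$.
\end{proof}

For the rest of this section, $G$ is a plane graph satisfying the hypotheses of Theorem~\ref{thm-main} and $H$ is its dual. We regard the vertices of $G$ as the triangular faces of $H$. A cycle of $H$ has two open \emph{sides}, and it is \emph{separating} if each side contains a vertex of $H$. The hypotheses imply that $H$ is a simple triangulation with no separating cycle of length at most four. Hence $H$ has minimum degree at least five, the neighbors of each vertex induce a cycle, and adjacent vertices have exactly two common neighbors.

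A \emph{ring} is a cycle $K$ of $H$ of length at least five whose sides are labeled \emph{near} and \emph{far}, and which has no chord drawn in the far side. Let $Z$ be the set of vertices of $G$ in the near side, and let $G_K=G-Z$, drawn so that $Z$ lies in the outer face. The inner faces of $G_K$ are the vertices of $H$ in the far side.

The graph $G_K$ is connected, and a bridge of $G_K$ would be dual to a chord of $K$ in the far side. Being subcubic, $G_K$ is therefore $2$-connected. It follows that the edges of $G$ dual to $E(K)$ have distinct ends in $G_K$. We call these ends \emph{terminals}. They are exactly the vertices of degree two in $G_K$, and they lie on its outer cycle $C$ in the cyclic order given by $K$. We identify each edge of $K$ with its terminal.

A function $c\colon E(K)\to[0,4]$ is \emph{admissible} if $c(E(K))\ge4$ and the following holds.
\begin{itemize}
\item[$(*)$] Let $P$ be a path of $H$ of length $m\in\{2,3\}$ that has both ends on $K$ and is otherwise drawn in the far side. Let $A$ be a subpath of $K$ with the same ends. If the part of the far side bounded by $P\cup A$ contains a vertex of $H$, then $c(E(A))\ge4-m$.
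\end{itemize}
We extend $c$ by zero to the vertices of $G_K$ that are not terminals.

\begin{lemma}\label{lem-hall}
Let $c$ be admissible, let $D$ be a cycle of $G_K$, and let $U$ be the set of vertices on or inside $D$. If $m$ edges of $G_K$ have exactly one end in $U$, then $m+c(U)\ge4$.
\end{lemma}

\begin{proof}
We may assume that $m\le3$ and that some terminal is not in $U$. Each component of $G_K-U$ is joined to $U$ by at least two edges. Hence $G_K-U$ is connected, $m\in\{2,3\}$, and the $m$ edges form a minimal edge-cut of $G_K$. Let $w$ be a face of $G_K$ inside $D$. Viewed as a vertex of $H$, it is surrounded by triangles belonging to $U$.

Suppose that $U$ contains no terminal. Then $G-U$ is connected, so the duals of the $m$ edges form a cycle of $H$. This cycle separates $w$ from a vertex of $K$, which is impossible.

Thus there are terminals both in $U$ and outside $U$. The duals of the $m$ edges then form a path $P$ with distinct ends on $K$, which divides the far side into two parts. One part consists of the triangles in $U$. It contains $w$, and it is bounded by $P$ and a subpath $A$ of $K$ with $c(E(A))=c(U)$. The claim follows from $(*)$.
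\end{proof}

\begin{lemma}\label{lem-load}
If $c$ is admissible, then $G_K$ has a load $z$ with the following properties.
\begin{itemize}
\item Every terminal $v$ satisfies $z(v)=c(v)$.
\item Every other vertex $v$ satisfies $z(v)=1$, and $z(v,e)=0$ whenever $e\in E(C)$.
\item Every cycle $D$ satisfies $z(D)\ge4$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a vertex \emph{internal} if it is not on $C$. An internal vertex has degree three and is incident with three inner faces. For an inner face $f$, let $n_3(f)$ be the number of its vertices that have degree three in $G_K$, and set
\[
\kappa(f)=n_3(f)+c(V(f))-4.
\]
We first show that each internal vertex $v$ can split one unit among its three faces, giving $p(v,f)\ge0$ to $f$, so that $\sum_v p(v,f)\le\kappa(f)$ for every $f$. By the max-flow min-cut theorem, it suffices to check that
\begin{equation}\label{eq-hall}
t(S)\le\kappa(S)
\end{equation}
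for every set $S$ of inner faces, where $t(S)$ is the number of vertices incident with three faces of $S$. The faces at a vertex pairwise share an edge. We may therefore assume that $S$ is non-empty and connected under sharing edges.

Let $F$ be the union of the boundaries of the faces in $S$. This graph is $2$-connected. Let $a$ be the number of its vertices of degree three, so that $F$ has $a/2+1$ bounded faces. Let $b$ be the number of vertices that have degree two in $F$ and degree three in $G_K$. A vertex counted by $a$ contributes $2$ to $\sum_{f\in S}n_3(f)-t(S)$, and a vertex counted by $b$ contributes $1$. Each terminal in $F$ lies on exactly one face of $S$. Hence
\[
\kappa(S)-t(S)=2a+b+c(V(F))-4|S|.
\]
If $|S|\le a/2$, this is non-negative. Otherwise $S$ consists of all bounded faces of $F$, and so $F$ is the subgraph drawn on or inside a cycle. The right side then equals $b+c(V(F))-4$, which is non-negative by Lemma~\ref{lem-hall}. This proves~\eqref{eq-hall}.

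We now define $z$. For an internal vertex $v$, let $z(v,e)=p(v,f)$, where $f$ is the face at $v$ that is not incident with $e$. A vertex of degree three on $C$ puts load $1$ on its edge not in $C$. A terminal $v$ puts load $c(v)/2$ on each of its two edges. The first two properties hold, and the cycle bounding an inner face $f$ has load
\[
n_3(f)+c(V(f))-\sum_v p(v,f)\ge4.
\]

Finally, let $D$ be any cycle, let $s$ be the number of faces inside it, and let $E_0$ be the set of edges drawn strictly inside it. By Euler's formula, the subgraph drawn on or inside $D$ has $2s-2$ vertices of degree three. Both ends of every edge in $E_0$ are among these vertices, so $\sum_{e\in E_0}z(e)\le2s-2$. Summing over the $s$ faces gives
\[
4s\le z(D)+2\sum_{e\in E_0}z(e)\le z(D)+4s-4.
\]
Thus $z(D)\ge4$.
\end{proof}

The next lemma is our tool for coloring the complement of a configuration. Its second part determines the coloring of the terminals completely.

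\begin{lemma}\label{lem-ring}
Let $K$ be a ring and let $c$ be admissible. Then $G_K$ has a random independent set $I$ that contains each vertex other than a terminal with probability at least $3/8$, and that satisfies~(a). If $c(E(K))=4$ and $C$ has odd length, then $I$ can instead be chosen to satisfy~(b).
\begin{itemize}
\item[(a)] Each terminal $v$ belongs to $I$ with probability exactly $1/2-c(v)/8$.
\item[(b)] There is a random terminal $\ell$, with $\Pr[\ell=v]=c(v)/4$, such that the terminals in $I$ are exactly those in one of the two bipartition classes of the path $C-\ell$. Given $\ell$, each class occurs with probability $1/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem-round} to the load from Lemma~\ref{lem-load}. To obtain equality in~(a), discard terminals from $I$ at random where necessary.

For~(b), we keep $I$ as constructed in Lemma~\ref{lem-round}. We have $z(C)=4$, so the expected number of monochromatic edges in $C$ is at most one. As $C$ is odd, there is always exactly one. Only terminals put load on $C$, so this edge is assigned to a terminal $\ell$. The probabilities $\Pr[\ell=v]$ are at most $c(v)/4$ and sum to one, and hence equality holds. The map $\sigma$ is proper on $C-\ell$. No edge is assigned to another terminal, because both edges at a terminal belong to $C$. Statement~(b) follows.
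\end{proof}

\section{Proofs}

We begin with the two cases that need only Lemma~\ref{lem-round}.

\begin{proof}[Proof of Theorem~\ref{thm-easy}]
It suffices to find a load $z$ with $z(v)\le1$ for every vertex $v$ and $z(D)\ge4$ for every odd cycle $D$.

In case~(a), the $5$-cycles are vertex-disjoint, since $G$ is subcubic. A vertex of a $5$-cycle puts load $2/5$ on each of its two edges in that cycle, and $1/5$ on its third edge if there is one. Every other vertex puts load $1/3$ on each of its edges. Each $5$-cycle has load $4$. Each vertex of any cycle contributes at least $3/5$ to the load of that cycle, so cycles of length at least seven have load greater than $4$.

In case~(b), a vertex of degree three puts load $1$ on the edge that is perpendicular to its other two edges. A vertex of degree two puts load $1$ on either of its edges. Every cycle is drawn as a polygon with at least four corners, and each corner contributes $1$ to its load.
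\end{proof}

From now on, $G$ is a counterexample to Theorem~\ref{thm-main} and $H$ is its dual. We exclude four configurations from $H$.

For a vertex $g$ of $H$ of degree $L$, we use the following notation, with indices modulo $L$. The neighbors of $g$ are $h_1,\ldots,h_L$ in cyclic order, and $x_i$ is the vertex of $G$ given by the triangle $gh_ih_{i+1}$. Thus $x_1\ldots x_L$ bounds the face $g$ of $G$. The third neighbor of $x_i$ is $x_i'$. The cycle $h_1\ldots h_L$ is a ring with $g$ in its near side, and its terminals are $x_1',\ldots,x_L'$. In particular, these vertices are distinct.

\begin{lemma}\label{lem-even}
Every vertex of $H$ has odd degree.
\end{lemma}

\begin{proof}
Suppose that $g$ has even degree $L$, and let $K$ be the ring $h_1\ldots h_L$. For $j\in\{0,1\}$, set $c_j(x_i')=2$ if $i\equiv j\pmod2$, and $c_j(x_i')=0$ otherwise. The total weight is $L\ge6$. In the situation of $(*)$, the cycle $P\cup A$ is separating, so $A$ has at least two edges and weight at least $2$. Hence $c_j$ is admissible.

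Choose $j$ uniformly and take the independent set $I$ from Lemma~\ref{lem-ring}(a) for $c_j$. Add to it every $x_i$ such that $i\equiv j\pmod2$ and $x_i'\notin I$. The resulting set is independent in $G$. It contains $x_i$ with probability $\frac12\cdot\frac34=\frac38$, and $x_i'$ with probability $\frac12\left(\frac14+\frac12\right)=\frac38$. It contains every other vertex with probability at least $3/8$. This is a contradiction.
\end{proof}

A $5$-cycle of $H$ is \emph{essential} if each of its sides contains at least two vertices. A vertex of $H$ is \emph{deep} if it lies on no essential $5$-cycle.

\begin{lemma}\label{lem-long}
Every deep vertex of $H$ has degree five or seven.
\end{lemma}

\begin{proof}
Otherwise, some deep vertex $g$ has degree $L\ge9$. The cycle $K=gh_1\ldots h_6$ is a ring with $Z=\{x_1,\ldots,x_5\}$, and its terminals are $x_0,x_1',\ldots,x_5',x_6$. Give weight $5/2$ to $x_2'$ and $x_4'$, that is, to the edges $h_2h_3$ and $h_4h_5$. Give weight $0$ to the other terminals.

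Suppose that $P$ and $A$ violate $(*)$. Then $A$ contains neither $h_2h_3$ nor $h_4h_5$. The cycle $P\cup A$ is separating, so $A$ has at least two edges. Hence $A$ is a subpath of $h_5h_6gh_1h_2$ containing $g$.

Let $Q$ be the cycle obtained by closing $P$ through $g$, with one edge if $g$ is an end of $P$ and with two edges otherwise. One side of $Q$ contains $h_3$ and $h_4$. The other side, which we call $\Omega$, contains the part of the far side bounded by $P\cup A$, and thus contains a vertex. Therefore $Q$ has length five, and $g$ is not an end of $P$. Since $g$ is deep, $\Omega$ contains exactly one vertex. That vertex is adjacent to all of $Q$, and so exactly one edge at $g$ is drawn in $\Omega$. However, the edges $gh_7,\ldots,gh_L$ are all drawn in $\Omega$, and there are at least three of them. This contradiction shows that the weights are admissible.

Take $I$ from Lemma~\ref{lem-ring}(a). For $i\in\{2,4\}$, add $x_i$ to it whenever $x_i'\notin I$. The vertices $x_2'$ and $x_4'$ are each present with probability $3/16$, and $x_2$ and $x_4$ with probability $13/16$. The expected numbers of vertices present among $x_1,\ldots,x_L$ and among $x_1',\ldots,x_L'$ are thus at least
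\[
2\cdot\frac{13}{16}+2\cdot\frac12+(L-7)\cdot\frac38=\frac{3L}{8}
\quad\text{and}\quad
2\cdot\frac3{16}+3\cdot\frac12+(L-5)\cdot\frac38=\frac{3L}{8},
\]
respectively. Every other vertex is present with probability at least $3/8$.

Perform this construction after a uniformly random cyclic shift of the indices. Then every vertex of $G$ is present with probability at least $3/8$, a contradiction.
\end{proof}

The two remaining configurations are triangles of $H$, and they share the following setting. Let $v$ be a vertex of $G$ whose incident faces $f_1,f_2,f_3$ have lengths $r+3$, $5$ and $5$, where $r\in\{2,4\}$. Since adjacent vertices of $H$ have exactly two common neighbors, the vertices of $H$ surrounding the triangle $f_1f_2f_3$ form a cycle $K$ of length $r+4$.

The cycle $K$ has no chord. Indeed, the ends of a chord cannot be adjacent to the same $f_i$, since the neighbors of $f_i$ induce a cycle. A chord $xy$ would therefore yield an induced $4$-cycle $xf_if_jy$, and such a cycle is separating. We regard $K$ as a ring with $f_1,f_2,f_3$ in its near side.

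The graph $G[Z]$ consists of the cycle
\[
u_1\,q_1\ldots q_r\,u_2\,p_1\,p_2\,u_3\,p_3\,p_4
\]
and the vertex $v$, which is adjacent to $u_1$, $u_2$ and $u_3$. Each $x\in\{q_1,\ldots,q_r,p_1,\ldots,p_4\}$ is adjacent to a terminal $x'$.

Consider consecutive terminals $x'$ and $y'$, and let $f$ be the vertex of $K$ between them. If $xy\in E(G)$, the arc of $C$ from $x'$ to $y'$ has length $\deg_H(f)-3$. If $x$ and $y$ are separated by some $u_i$, it has length $\deg_H(f)-4$. By Lemma~\ref{lem-even},
\begin{equation}\label{eq-parity}
\text{the arc is even if $xy\in E(G)$, and odd otherwise.}
\end{equation}
Exactly three arcs are odd, so $C$ has odd length. Note also that in the situation of $(*)$, the cycle $P\cup A$ is separating, and hence
\begin{equation}\label{eq-arc}
|E(A)|\ge5-m.
\end{equation}

\begin{lemma}\label{lem-555}
No triangle of $H$ consists of three vertices of degree five.
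\end{lemma}

\begin{proof}
Suppose that the setting above occurs with $r=2$. Give each of the six terminals weight $2/3$. These weights are admissible by~\eqref{eq-arc}, since $\frac23(5-m)\ge4-m$ for $m\ge2$. Take $\ell$ and $I$ from Lemma~\ref{lem-ring}(b), so that $\ell$ is uniformly distributed.

If $\ell=q_1'$, then by~\eqref{eq-parity} the set of terminals in $I$ is either $\{p_1',p_2'\}$ or $\{q_2',p_3',p_4'\}$. In the first case, add $\{q_1,u_2,u_3,p_4\}$ to $I$. In the second case, proceed as follows.
\begin{itemize}
\item With probability $1/2$, add $\{q_1,v,p_1\}$.
\item With probability $1/4$, remove $p_3'$ and add $\{q_1,v,p_1,p_3\}$.
\item With probability $1/4$, remove $p_3'$ and add $\{q_1,u_2,p_2,p_3\}$.
\end{itemize}
The result is always independent in $G$. The dihedral group of order six acts on $G[Z]$, is simply transitive on $\{q_1,q_2,p_1,\ldots,p_4\}$, and preserves the parities in~\eqref{eq-parity}. For the other values of $\ell$, use the images of this rule under the group.

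The final set contains $v$ with probability $\frac12\cdot\frac34=\frac38$. The expected numbers of its elements among $u_1,u_2,u_3$, among $q_1,q_2,p_1,\ldots,p_4$, and among the terminals are respectively
\[
\frac12\cdot2+\frac12\cdot\frac14=\frac98,\qquad
\frac12\cdot2+\frac12\cdot\frac52=\frac94,\qquad
\frac52-\frac14=\frac94.
\]
By symmetry, each of these vertices is present with probability $3/8$. The other vertices of $G$ are unaffected, and we have a contradiction.
\end{proof}

\begin{lemma}\label{lem-557}
No triangle of $H$ consists of three deep vertices of degrees five, five and seven.
\end{lemma}

\begin{proof}
Suppose that the setting above occurs with $r=4$ and with $f_1,f_2,f_3$ deep. Give each of the eight terminals weight $1/2$. By~\eqref{eq-arc}, condition $(*)$ can fail only if $m=2$ and $|E(A)|=3$. In that case, join the ends of $P$ by a path of length at most three whose internal vertices are among $f_1,f_2,f_3$. This gives a cycle of length at most five through a deep vertex. It has two vertices of $K$ on one side and four on the other, which is impossible. Hence the weights are admissible.

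Take $\ell$ and $I$ from Lemma~\ref{lem-ring}(b). There are sixteen equally likely possibilities for $\ell$ and the set of terminals in $I$. Eight of them, computed from~\eqref{eq-parity}, are listed below, together with a modification of $I$.

\begin{center}
\begin{tabular}{c|l|l|l}
$\ell$ & terminals in $I$ & remove & add\\\hline
$q_1'$ & $p_1',p_2'$ & & $q_1,q_3,u_2,u_3,p_4$\\
$q_1'$ & $q_2',q_3',q_4',p_3',p_4'$ & $q_3',p_3'$ & $q_1,q_3,v,p_1,p_3$\\
$q_2'$ & $q_3',q_4',p_3',p_4'$ & $q_4'$ & $q_2,q_4,u_1,u_3,p_1$\\
$q_2'$ & $q_1',p_1',p_2'$ & & $q_2,q_4,u_1,p_3$\\
$p_1'$ & $q_1',q_2',q_3',q_4',p_2'$ & & $v,p_1,p_3$\\
$p_1'$ & $p_3',p_4'$ & & $q_2,q_4,u_1,u_3,p_1$\\
$p_2'$ & $p_1',p_3',p_4'$ & $p_4'$ & $q_1,q_3,v,p_2,p_4$\\
$p_2'$ & $q_1',q_2',q_3',q_4'$ & & $u_1,u_2,p_2,p_3$
\end{tabular}
\end{center}

The other eight cases are the images of these under the reflection that fixes $v$ and $u_3$ and exchanges $u_1\leftrightarrow u_2$, $q_i\leftrightarrow q_{5-i}$ and $p_i\leftrightarrow p_{5-i}$. In every case the modified set is independent in $G$.

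In the last column, each of $v$ and $u_3$ occurs three times. Each of the pairs
\[
\{u_1,u_2\},\quad\{q_1,q_4\},\quad\{q_2,q_3\},\quad\{p_1,p_4\},\quad\{p_2,p_3\}
\]
has six occurrences in total. Hence each vertex of $Z$ is added in six of the sixteen cases. Each terminal belongs to $I$ in seven cases and is removed in exactly one of them. Thus every vertex of $G$ is present with probability at least $3/8$, a contradiction.
\end{proof}

It remains to show that one of the four configurations must occur.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We first find disjoint sets $V_1,V_2\subseteq V(H)$ with the following properties.
\begin{itemize}
\item[(i)] Every vertex of $V_2$ is deep and has all its neighbors in $V_1\cup V_2$.
\item[(ii)] Every vertex of $V_1$ has at least three neighbors outside $V_2$.
\item[(iii)] $\sum_{x\in V_1}(5-\deg x)+\sum_{x\in V_2}(6-\deg x)>0$.
\end{itemize}
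If $H$ has no essential $5$-cycle, take $V_1=\emptyset$ and $V_2=V(H)$. The sum in~(iii) is then $12$ by Euler's formula.

Otherwise, choose an essential $5$-cycle $R$ and a side $\Delta$ of $R$ so that $\Delta$ contains as few vertices as possible. The cycle $R$ has no chord, since a chord would create a separating cycle of length at most four. Let $V_1$ consist of the vertices in $\Delta$ that have a neighbor on $R$, and let $V_2$ consist of the other vertices in $\Delta$.

A $5$-cycle through a vertex $x\in V_2$ has three consecutive vertices in $\Delta$, so it is too short to reach the other side of $R$. One of its sides is therefore contained in $\Delta$ and omits $x$. By the choice of $R$, the cycle is not essential. This proves~(i). If $x\in V_1$ is adjacent to $y\in V(R)$, then $y$ and the two common neighbors of $x$ and $y$ lie outside $V_2$. This proves~(ii).

For~(iii), let $n$ be the number of vertices in $\Delta$, and let $e$ be the number of edges between them and $R$. By Euler's formula, $3n+2$ edges are drawn in $\Delta$, and so
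\[
\sum_{x\in V_1\cup V_2}(6-\deg x)=6n-\bigl(2(3n+2)-e\bigr)=e-4.
\]
Each of the five edges of $R$ forms a triangle with a vertex of $V_1$. No vertex lies in all five of these triangles, because $n\ge2$. A vertex of $V_1$ lying in $j$ of them therefore has at least $j+1$ neighbors on $R$. Hence $e\ge|V_1|+5$, and~(iii) follows.

Give each $x\in V_1$ the charge $5-\deg x$ and each $x\in V_2$ the charge $6-\deg x$. Each vertex of degree five in $V_2$ now sends $1/3$ to each of its neighbors of degree at least seven. By~(i), all charge stays in $V_1\cup V_2$. All degrees are odd by Lemma~\ref{lem-even}, and the vertices of $V_2$ have degree five or seven by Lemma~\ref{lem-long}. We check that no vertex ends with positive charge.
\begin{itemize}
\item A vertex of degree five in $V_2$ has at most two neighbors of degree five, by Lemma~\ref{lem-555}. It therefore sends at least $1$.
\item A vertex of degree seven in $V_2$ does not receive charge from two consecutive neighbors, by Lemma~\ref{lem-557}. It therefore receives at most $1$.
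\item A vertex of degree five in $V_1$ keeps its charge $0$.
\item A vertex of degree $d\ge7$ in $V_1$ receives at most $(d-3)/3\le d-5$, by~(ii).
\end{itemize}
The total charge is thus at most zero, contrary to~(iii). Hence no counterexample exists.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Dos} T.~Došlić, Cyclical edge-connectivity of fullerene graphs and $(k,6)$-cages, \emph{J. Math. Chem.} 33 (2003).

\bibitem{DH} Z.~Dvořák and X.~Hu, Fractional coloring of planar graphs of girth five, arXiv:1809.05439.

\bibitem{DLP} Z.~Dvořák, B.~Lidický and L.~Postle, $11/4$-colorability of subcubic triangle-free graphs, arXiv:2204.12683.

\bibitem{DSVcubic} Z.~Dvořák, J.-S.~Sereni and J.~Volec, Subcubic triangle-free graphs have fractional chromatic number at most $14/5$, \emph{J. London Math. Soc.} 89 (2014).

\bibitem{DSVplanar} Z.~Dvořák, J.-S.~Sereni and J.~Volec, Fractional coloring of triangle-free planar graphs, \emph{Electron. J. Combin.} 22(4) (2015), P4.11.

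\bibitem{EJ} J.~Edmonds and E.~L.~Johnson, Matching, Euler tours and the Chinese postman, \emph{Math. Programming} 5 (1973).

\bibitem{FKS} L.~Faria, S.~Klein and M.~Stehlík, Odd cycle transversals and independent sets in fullerene graphs, \emph{SIAM J. Discrete Math.} 26 (2012).

\bibitem{FKK} D.~Ferguson, T.~Kaiser and D.~Král', The fractional chromatic number of triangle-free subcubic graphs, \emph{European J. Combin.} 35 (2014).

\bibitem{Gro} H.~Grötzsch, Ein Dreifarbensatz für dreikreisfreie Netze auf der Kugel, \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} 8 (1959).

\bibitem{Had} F.~Hadlock, Finding a maximum cut of a planar graph in polynomial time, \emph{SIAM J. Comput.} 4 (1975).

\bibitem{HZ} H.~Hatami and X.~Zhu, The fractional chromatic number of graphs of maximum degree at most three, \emph{SIAM J. Discrete Math.} 23 (2009).

\bibitem{HT} C.~C.~Heckman and R.~Thomas, Independent sets in triangle-free cubic planar graphs, \emph{J. Combin. Theory Ser. B} 96 (2006).

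\bibitem{HRS} A.~J.~W.~Hilton, R.~Rado and S.~H.~Scott, A $(<5)$-colour theorem for planar graphs, \emph{Bull. London Math. Soc.} 5 (1973).

\bibitem{Jones} K.~F.~Jones, Independence in graphs with maximum degree four, \emph{J. Combin. Theory Ser. B} 37 (1984).

\bibitem{Liu} C.-H.~Liu, An upper bound on the fractional chromatic number of triangle-free subcubic graphs, arXiv:1211.4229.

\bibitem{LP} L.~Lu and X.~Peng, The fractional chromatic number of triangle-free graphs with $\Delta\le3$, arXiv:1011.2500.

\bibitem{RNN} M.~S.~Rahman, T.~Nishizeki and M.~Naznin, Orthogonal drawings of plane graphs without bends, \emph{J. Graph Algorithms Appl.} 7 (2003).

\bibitem{SU} E.~R.~Scheinerman and D.~H.~Ullman, \emph{Fractional Graph Theory}, Wiley, 1997.

\bibitem{Tam} R.~Tamassia, On embedding a graph in the grid with the minimum number of bends, \emph{SIAM J. Comput.} 16 (1987).

\end{thebibliography}

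\end{document}
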